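\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\rd}{\R^d}
\newcommand{\D}{\mathcal D}
\newcommand{\Pol}{\mathcal P}
\newcommand{\vmax}{\overline v}
\newcommand{\vmin}{\underline v}
\newcommand{\Gu}{G^{\uparrow}}
\newcommand{\Gd}{G^{\downarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{supp}

\title{Exact degrees of non-compactness for critical Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 47B06, 41A46}
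\keywords{Sobolev spaces, Lorentz spaces, Bernstein numbers, sharp constants}

\begin{document}

\begin{abstract}
Precise values of the Bernstein numbers of the non-compact embeddings $I_q\colon V_0^{m,p}(\Omega)\to L^{p^*,q}(\Omega)$, $p<q\le p^*$, are studied. For $m=1$, every $1\le p<d$ and every $q$ in an interval to the right of $p$, all of them are computed: $b_n(I_q)=\|I_q\|n^{1/q-1/p}$. This formula is shown to fail in general for the Lebesgue target $q=p^*$. For all $m$, $p$ and $q$, the sequence $n^{1/p-1/q}b_n(I_q)$ is shown to converge to its supremum. For $p=2$ and the Lebesgue target, the limit is determined up to a factor that tends to $1$ as the dimension grows.
\end{abstract}
\maketitle

\section{Introduction}

When the target of a Sobolev embedding reaches the critical integrability, compactness is lost, and the approximation or entropy numbers no longer decay. The Bernstein numbers $b_n$ can still decay, and they tell different critical targets apart (see the survey \cite{EL}). This paper is about their precise values for
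\begin{equation}\label{emb}
I_q\colon V_0^{m,p}(\Omega)\to L^{p^*,q}(\Omega),\qquad p\le q\le p^*.
\end{equation}
Here $\Omega\subseteq\rd$ is a nonempty bounded open set, $1\le m<d$, $1\le p<d/m$ and $p^*=dp/(d-mp)$. The scale runs from the optimal rearrangement-invariant target ($q=p$) to the optimal Lebesgue target ($q=p^*$).

Bourgain and Gromov \cite{BG} proved that $b_n(I_{p^*})\to0$ when $m=p=1$. Lang and Mihula \cite[Theorems 3.3 and 3.4]{LM} treated both endpoints for all $m$ and $p$. They showed that $b_n(I_p)=\|I_p\|$ for every $n$, and that
\begin{equation}\label{LM}
\|I_{p^*}\|\,n^{-m/d}\le b_n(I_{p^*})\le C(d,m,p)\,n^{-m/d}\qquad\text{for $n\ge n_0(d,m)$}.
\end{equation}
Their result for the optimal target was carried over to other settings in \cite{GLM,LM2}. Chuah, Lang and Yao \cite{CLY} dealt with the intermediate targets, and more generally with Sobolev--Lorentz spaces. For \eqref{emb} they obtained the order $n^{1/q-1/p}$ up to a factor $n^{\varepsilon}$. On an interval, exact widths of Sobolev classes are classical (see \cite{BT} and, for a non-compact embedding, \cite{LMu}). For \eqref{emb} with $q>p$, we know of no earlier result on exact values or exact asymptotics of $b_n(I_q)$.

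The lower bound in \eqref{LM} is produced by $n$ almost extremal functions with disjoint supports. The natural question is whether one can ever do better, that is, whether
\begin{equation}\label{formula}
b_n(I_q)=\|I_q\|\,n^{\frac1q-\frac1p}\qquad\text{for every $n\in\N$}.
\end{equation}
We will show that the answer depends on $q$.
\begin{enumerate}[(i)]
\item For $m=1$ and every $1\le p<d$, there is $q_0>p$ such that \eqref{formula} is true for all $q\in[p,q_0]$ (Theorem~\ref{thm:exact}). This is our main result.
\item For $m=1$ and $q=p^*$, \eqref{formula} is false if $p=1$, if $p=2$ and $d\ge4$, and for each $p>1$ in all large dimensions (Theorem~\ref{thm:Leb}).
\item For all $m$, $p$ and $q$, the limit of $n^{1/p-1/q}b_n(I_q)$ exists (Theorem~\ref{thm:limit}). Thus \eqref{LM} becomes an asymptotic equality $b_n(I_{p^*})\sim\beta n^{-m/d}$. For $p=2$ we determine $\beta$ up to a factor $1+O(m/d)$ (Theorem~\ref{thm:Leb}).
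\end{enumerate}
We do not find the largest admissible $q_0$, and we do not decide whether (i) holds for $m\ge2$.

Several of the ideas have precedents in the theory of the Cwikel--Lieb--Rozenblum inequality. Glaser, Grosse and Martin \cite{GGM} counted bound states of radial potentials in a logarithmic variable, and used spherical harmonics to beat the one-particle constant for $d\ge7$. Subadditivity and limit laws for the related conformal eigenvalues appear in \cite{AH,FGL,W}. Our proof of (i) combines a Chebyshev-type alternation principle in the spirit of Fan \cite{Fan} (cf.\ the flat vectors in \cite{Pl}), the classical method of calibrations, and a truncation argument modelled on Ledoux \cite{Le}. Its key point is Lemma~\ref{lem:alt}: each change of the dominating sign of a function, from one level to another, costs the full energy of an extremal function.

Section~\ref{sec:prel} fixes the notation and lists the results we quote. Section~\ref{sec:main} begins with a scaling argument, continues with the Lebesgue target, and ends with the exact formula for Lorentz targets.

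\section{Preliminaries}\label{sec:prel}

All functions are real-valued. The $n$-th \emph{Bernstein number} of a bounded operator $T\colon X\to Y$ is
\[
b_n(T)=\sup_{\substack{E\subseteq X\\ \dim E=n}}\ \inf_{u\in E\setminus\{0\}}\frac{\|Tu\|_Y}{\|u\|_X}.
\]
In particular, $b_1(T)=\|T\|$. Perturbing a basis of $E$, one sees that it suffices to take subspaces $E$ of any given dense subspace of $X$.

For brevity we write
\[
s=p^*,\qquad \frac1r=\frac1p-\frac1q .
\]
If $\mu_u(\lambda)=|\{|u|>\lambda\}|$ and $u^*$ is the nonincreasing rearrangement of $u$, the Lorentz norm is given by
\begin{equation}\label{lorentz}
\|u\|_{s,q}^q=\int_0^\infty t^{\frac qs-1}u^*(t)^q\,dt=s\int_0^\infty\lambda^{q-1}\mu_u(\lambda)^{\frac qs}\,d\lambda .
\end{equation}
We denote the $\ell_p$ norm of a vector by $|\cdot|_p$, and the conjugate exponent by $p'$. As in \cite{LM}, $\nabla^mu$ is the vector of all $d^m$ derivatives of order $m$, and $\|\nabla^mu\|_p$ is the $L^p$ norm of $|\nabla^mu|_p$. This is the norm of $V_0^{m,p}(\Omega)$, the space of functions whose extension by zero is $m$ times weakly differentiable in $\rd$, with $m$-th derivatives in $L^p$. Let $\D$ be the completion of $C_c^\infty(\rd)$ in the same norm. It embeds into $L^{s,q}(\rd)$ and contains $V_0^{m,p}(\Omega)$. For $m=1$ it consists of all $u\in L^s(\rd)$ with $\nabla u\in L^p(\rd)$.

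Let $\Pol$ be the space of functions $P(x)e^{-|x|_2^2/2}$, where $P$ is a polynomial. It is dense in $\D$, because Hermite expansions converge in the Schwartz space. By analyticity, the level sets and the critical set of a nonzero $u\in\Pol$ are null sets.

Let $W$ be the unit ball of $|\cdot|_{p'}$ in $\rd$, and set $\kappa=d|W|^{1/d}$. The \emph{Wulff inequality} says that
\begin{equation}\label{wulff}
\int_{\partial A}|\nu|_p\,d\sigma\ge\kappa|A|^{1-\frac1d}
\end{equation}
for smooth bounded sets $A$, where $\nu$ is the Euclidean unit normal and $\sigma$ is the surface measure. Dilates of $W$ give equality. For $m=1$, the norm of $\D\to L^s(\rd)$ equals $1/(2d)$ if $p=1$, and it is attained at $(1+|x|_{p'}^{p'})^{1-d/p}$ if $p>1$ (see \cite{CNV}).

Finally, we need the \emph{Borsuk theorem}: if $\mathcal U$ is a bounded open symmetric neighborhood of $0$ in an $n$-dimensional space, then every odd continuous map $\partial\mathcal U\to\R^{n-1}$ has a zero.

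\section{Exact degrees of non-compactness}\label{sec:main}

Both norms in \eqref{emb} are preserved by the maps $D_\lambda u=\lambda^{d/s}u(\lambda(\cdot-x_0))$. We first use this to remove $\Omega$ from the problem and to glue subspaces together.

\begin{proposition}\label{prop:sub}
Let $q\in(p,s]$. Then $b_n(I_q)=b_n(\D\to L^{s,q}(\rd))$, and
\begin{equation}\label{subadd}
b_{n+k}(I_q)^{-r}\le b_n(I_q)^{-r}+b_k(I_q)^{-r}\qquad\text{for all $n,k\in\N$}.
\end{equation}
\end{proposition}
\begin{proof}
The first claim holds because $V_0^{m,p}(\Omega)\subseteq\D$ and a suitable $D_\lambda$ maps any finite-dimensional subspace of $C_c^\infty(\rd)$ into $C_c^\infty(\Omega)$.

Let $E_1,E_2\subseteq C_c^\infty(\rd)$ have dimensions $n,k$, and let $\|u\|_{s,q}\ge\gamma_i\|\nabla^mu\|_p$ on $E_i$, with $\gamma_i>0$. Take $x_0$ outside a ball containing the supports of all functions in $E_1$. For large $\lambda$, functions from $E_1$ and $D_\lambda E_2$ have disjoint supports. Let $u=u_1+D_\lambda u_2$ with $u_i\in E_i$, and put $t_i=\|\nabla^mu_i\|_p$. Assume that $\|\nabla^m u\|_p^p=t_1^p+t_2^p=1$. Then $|u_1|\le K$, where $K$ depends only on $E_1$. Splitting the last integral in \eqref{lorentz} at $K$, we get
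\[
\|u\|_{s,q}^q\ge\|u_1\|_{s,q}^q+\|u_2\|_{s,q}^q-\tfrac sqK^q|\spt D_\lambda u_2|^{q/s}.
\]
The last term tends to $0$ as $\lambda\to\infty$, uniformly in $u_2$. By the H\"older inequality, $(\gamma_1t_1)^q+(\gamma_2t_2)^q\ge(\gamma_1^{-r}+\gamma_2^{-r})^{-q/r}$. Hence \eqref{subadd} follows.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $1\le m<d$, $1\le p<d/m$ and $p<q\le p^*$. The limit
\[
\beta_q=\lim_{n\to\infty}n^{\frac1p-\frac1q}\,b_n(I_q)
\]
exists, is finite, and does not depend on $\Omega$. Moreover,
\begin{equation}\label{twosided}
\|I_q\|\,n^{\frac1q-\frac1p}\le b_n(I_q)\le\beta_q\,n^{\frac1q-\frac1p}\qquad\text{for every $n\in\N$},
\end{equation}
and neither constant can be improved.
\end{theorem}
\begin{proof}
By \eqref{subadd} and the Fekete lemma, $b_n(I_q)^{-r}/n$ converges to its infimum, and its largest value is taken at $n=1$. Only the finiteness of $\beta_q$ remains. For $q=s$ it is \eqref{LM}. In general, put $\vartheta=d/(mr)$. The H\"older inequality gives $\|u\|_{s,q}\le\|u\|_{s,p}^{1-\vartheta}\|u\|_s^{\vartheta}$, and so $b_n(I_q)\le\|I_p\|^{1-\vartheta}b_n(I_s)^{\vartheta}\le Cn^{-1/r}$.
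\end{proof}

Thus \eqref{formula} is equivalent to $\beta_q=\|I_q\|$. We examine the Lebesgue target first.

\begin{theorem}\label{thm:Leb}
Write $I=I_{p^*}$ and $\beta=\beta_{p^*}$.
\begin{enumerate}[(i)]
\item Let $p=2$ and $d>2m$, and let $\omega_d$ be the volume of the Euclidean unit ball. Then
\[
\frac{\omega_d^{m/d}}{(2\pi)^m}\le\beta\le\Big(\frac{d+2m}{d-2m}\Big)^{3/2}\frac{\omega_d^{m/d}}{(2\pi)^m}.
\]
\item Let $m=1$. Then $\beta>\|I\|$ in each of the following cases:
\begin{enumerate}[(a)]
\item $p=1$ and $d\ge2$;
\item $p=2$ and $d\ge4$;
\item $p>1$ and $d\ge d_0(p)$, where $d_0(p)$ is large enough.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $L=\omega_d(2\pi)^{-d}$. By the Weyl law, the Dirichlet eigenvalues of $(-\Delta)^m$ on the unit cube satisfy $\lambda_n\sim(n/L)^{2m/d}$. On the span of the first $n$ eigenfunctions, $\|u\|_s\ge\|u\|_2\ge\lambda_n^{-1/2}\|\nabla^mu\|_2$. This gives the lower bound.

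Now let $u_1,\dots,u_n\in C_c^\infty(\rd)$ be orthonormal in $\D$, and suppose that $\|u\|_s\ge b\|\nabla^mu\|_2$ on their span. Put $H=\sum u_j^2$. Averaging over $u=\sum g_ju_j$ with independent standard Gaussians $g_j$, and using $\E|g_1|^s\le(s-1)^{s/2}$, we get
\[
b^sn^{s/2}\le(s-1)^{s/2}\int H^{s/2}\,dx.
\]
We estimate the integral by Rumin's method (\cite{Ru}, see also \cite{Fr}). Put $\nu=d/(2m)-1$, so that $s/2=1+1/\nu$. Let $u_j^t$ be the part of $u_j$ with frequencies $|\xi|_2^{2m}<t$. The Bessel inequality gives
\[
\sum_j|u_j^t(x)|^2\le(2\pi)^{-d}\int_{|\xi|_2^{2m}<t}|\xi|_2^{-2m}\,d\xi=At^\nu,\qquad A=(1+1/\nu)L.
\]
Therefore
\begin{align*}
n=\int_0^\infty\sum_j\|u_j-u_j^t\|_2^2\,dt&\ge\int_{\rd}\int_0^\infty\big(\sqrt H-\sqrt{At^\nu}\big)_+^2\,dt\,dx\\
&=\frac{A^{-1/\nu}}{(1+1/\nu)(1+2/\nu)}\int H^{s/2}\,dx.
\end{align*}
We have $1+2/\nu=s-1=\frac{d+2m}{d-2m}$ and $\frac1{\nu s}=\frac md=\frac12-\frac1s$. Hence
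\[
bn^{m/d}\le(s-1)^{\frac12+\frac1s}(1+1/\nu)^{\frac12}L^{m/d}\le(s-1)^{3/2}L^{m/d}.
\]

(ii) By \eqref{twosided}, it suffices to find one $n$ with $b_n(I)>\|I\|n^{-1/d}$.

(a) Take the cubes $Q_1=(0,1)^d$, $Q_2=Q_1+e_1$ and $Q_3=Q_1+\frac12e_1+e_2$. Any two of them share a part of a face, of area $A_{ij}>0$. For $u=\sum\alpha_i\chi_{Q_i}\ne0$, the sum of the total variations of the partial derivatives is
\[
2d\sum_i|\alpha_i|-\sum_{i<j}A_{ij}\big(|\alpha_i|+|\alpha_j|-|\alpha_i-\alpha_j|\big).
\]
This is strictly less than $2d\,3^{1/d}\|u\|_s$. Indeed, if no $\alpha_i$ vanishes, two of them have the same sign and the second sum is positive; otherwise the H\"older inequality for the first sum is strict. Compactness of the unit sphere and mollification give $b_3(I)>3^{-1/d}/(2d)=3^{-1/d}\|I\|$.

(b) We use the test space of \cite{GGM}. The stereographic projection identifies $u\in\D$ with $f\in W^{1,2}(\mathbb S^d)$ so that, for the normalized measure on $\mathbb S^d$,
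\[
\frac{\|I\|^2\|\nabla u\|_2^2}{\|u\|_s^2}=\frac{\|f\|_2^2+\frac4{d(d-2)}\|\nabla f\|_2^2}{\|f\|_s^2}.
\]
Let $f$ be affine, with linear part $f_1$. Such functions form a space of dimension $d+2$. We have $\|\nabla f\|_2^2=d\|f_1\|_2^2$, $\|f\|_s\ge\|f\|_2$ and $\|f\|_s^2\ge\|f_1\|_s^2=K\|f_1\|_2^2$, where $K=\|x_1\|_s^2/\|x_1\|_2^2>1$. So it suffices to check that
\[
1+\frac4{(d-2)K}<(d+2)^{2/d}.
\]
For $d\ge6$ this follows from $K>1$, since $\frac d2\log\frac{d+2}{d-2}$ decreases in $d$ and equals $\log8$ at $d=6$. For $d=4$ we have $K=\sqrt{15/7}$, and the left-hand side is less than $2.4<\sqrt6$. For $d=5$ we have $K\ge6\|x_1\|_3^2=6\big(\frac{32}{105\pi}\big)^{2/3}>\frac54$, and the left-hand side is less than $2.1<7^{2/5}$.

(c) Here $C$ denotes constants depending only on $p$, and $d$ is large. Let $\varrho=|x|_{p'}$ and $F(\varrho)=(1+\varrho^{p'})^{1-d/p}$, so that $U=F(\varrho)$ is extremal. Put $\epsilon_i=\sgn x_i$ and $t_i=(|x_i|/\varrho)^{p'}$. In polar coordinates with respect to $\varrho$, integration over the angular variable is an expectation $\E$ of the following kind (see \cite{SZ}). The $\epsilon_i$ are independent random signs, independent of $(t_i)$, and $t_i=T_i/S$. Here the $T_i$ are independent Gamma variables of shape $1/p'$, and $S=\sum T_i$ is independent of $(t_i)$.

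Let $k=\lceil p'\rceil$ and $n=\lfloor d/k\rfloor$. Consider the vectors $a\in\rd$ that are constant on each of $n$ fixed disjoint blocks of $k$ coordinates and vanish elsewhere. The functions $u=F(\varrho)Y$, where $Y=\sum a_i\epsilon_it_i$, form an $n$-dimensional space. Let $|a|_2=1$ and $Z=SY$. We claim that
\[
\E|Z|^p\ge1/C,\qquad\E\big(T_i|Z|^{p-2}\big)\le C.
\]
The first bound follows from $\E Z^2\ge1/C$ and $\E Z^4\le C$. For $p\ge2$, the second follows from the Khintchine and H\"older inequalities. For $p<2$, the weight $p'T_i$ only raises the shape of $T_i$ by one. Under this weight the characteristic function of $Z$ is at most $\prod_j(1+a_j^2\xi^2)^{-1/(2p')}\le(1+\xi^2/k)^{-1/2}$ in modulus. This is integrable against $|\xi|^{1-p}$, a multiple of the Fourier transform of $|z|^{p-2}$, and the claim follows. As $\E S^\alpha$ is comparable to $d^\alpha$ for $\alpha\in\{p-1,p\}$, we obtain
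\begin{equation}\label{moments}
\E|Y|^p\ge d^{-p}/C,\qquad\E\big(t_i|Y|^{p-2}\big)\le Cd^{1-p},\qquad\E t_i=1/d.
\end{equation}

Differentiation gives
\[
|\nabla u|_p^p=\sum_it_i\big|F'Y+B(a_i\epsilon_i-Y)\big|^p,\qquad B=\frac{p'F}{\varrho}=\frac{p(1+\varrho^{-p'})}{d-p}|F'|.
\]
We apply $|y+z|^p\le|y|^p+p|y|^{p-2}yz+C|y|^{p-2}z^2+C|z|^p$, in which the last term can be dropped if $p\le2$. The linear terms cancel, because $\sum t_i(a_i\epsilon_i-Y)=0$. Also, $\sum t_i|a_i\epsilon_i-Y|^\alpha\le2^\alpha\sum t_i|a_i|^\alpha$ for $\alpha\ge1$. With $\bar p=\max\{p,2\}$, \eqref{moments} now yields
\[
\E|\nabla u|_p^p\le|F'|^p\,\E|Y|^p\Big(1+\frac Cd(1+\varrho^{-p'})^{\bar p}\Big).
\]
The mean of $(1+\varrho^{-p'})^{\bar p}$ with respect to $|F'|^p\varrho^{d-1}d\varrho$ is the ratio of Beta functions $\mathrm B(\frac d{p'}+1-\bar p,\frac dp-1)/\mathrm B(\frac d{p'}+1,\frac dp-1)$, which stays bounded as $d\to\infty$. Hence $\|\nabla u\|_p^p\le(1+C/d)\|\nabla U\|_p^p\,\E|Y|^p$, whereas $\|u\|_s^p\ge\|U\|_s^p\,\E|Y|^p$. So $b_n(I)\ge(1+C/d)^{-1/p}\|I\|$. This exceeds $n^{-1/d}\|I\|$ for large $d$, since $n^{1/d}\ge1+(\log n)/d$.
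\end{proof}

We now turn to the exact formula. It rests on four lemmas, the first of which is topological.

\begin{lemma}\label{lem:top}
Let $\mathcal U$ be a bounded open symmetric neighborhood of $0$ in an $n$-dimensional space, and let $\mathcal T\subseteq\R$ be compact. Let $a\colon\partial\mathcal U\times\mathcal T\to\R$ be continuous and odd in the first variable, with $\max_t|a(u,t)|=1$ for every $u\in\partial\mathcal U$. Then there are $u\in\partial\mathcal U$ and $t_1<\dots<t_n$ in $\mathcal T$ such that $a(u,t_i)=(-1)^i$ for all $i$.
\end{lemma}
\begin{proof}
We may assume that $n\ge2$. Fix a finite measure $\omega$ with support $\mathcal T$. For $\varepsilon\in(0,1)$, put $f_u=(|a(u,\cdot)|-1+\varepsilon)_+\sgn a(u,\cdot)$. By the Borsuk theorem, there is $u\in\partial\mathcal U$ with $\int f_u(t)t^j\,d\omega=0$ for $j=0,\dots,n-2$. The function $f_u$ is continuous and nonzero. It must take alternating signs at $n$ points, for otherwise some polynomial of degree at most $n-2$ would have the sign of $f_u$ wherever $f_u\ne0$. Replacing $u$ by $-u$ if necessary, we get $t_1<\dots<t_n$ with $(-1)^ia(u,t_i)\ge1-\varepsilon$. Let $\varepsilon\to0$ along a sequence for which $u$ and the $t_i$ converge. The limit points remain distinct, since $a$ has opposite values at consecutive ones.
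\end{proof}

Until the end of Lemma~\ref{lem:energy}, we assume that $m=1$ and $p<q\le(p+s)/2$, and we put
\[
\theta=q-p,\qquad\eta=\frac p{4d},\qquad\phi(t)=\min\{t^p,t^q\}.
\]
Note that $q/s\le1-2\eta$. The constants $C$, and the meaning of ``$\theta$ is small'', depend only on $d$ and $p$.

For $u\in\Pol$ and $\tau\in\R$, let $\mu_\pm(\lambda)=|\{\pm u>\lambda\}|$ and
\begin{gather*}
v_\pm(\tau)=e^\tau\mu_\pm(e^\tau)^{1/s},\qquad\rho=(v_+^s+v_-^s)^{1/s},\\
\vmax=\max\{v_+,v_-\},\qquad\vmin=\min\{v_+,v_-\},\\
g_\pm(\tau)=\kappa^{-p}s^{p-1}e^\tau\int_{\{\pm u=e^\tau\}}\frac{|\nabla u|_p^p}{|\nabla u|_2}\,d\sigma .
\end{gather*}
The functions $v_\pm$ are continuous, vanish for large $\tau$, and tend to $0$ at $-\infty$. We will often use that
\begin{equation}\label{mono}
e^{-\tau}v_\pm(\tau),\quad e^{-\tau}\vmin(\tau)\quad\text{and}\quad e^{-\tau}\rho(\tau)\quad\text{are nonincreasing}.
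\end{equation}
By the coarea formula and \eqref{lorentz},
\begin{equation}\label{J}
J(u):=\kappa^{-p}s^{p-1}\|\nabla u\|_p^p-s^{-1}\|u\|_{s,q}^q=\int_\R(g_++g_--\rho^q)\,d\tau .
\end{equation}

Fix a sign and drop it from the notation. Since the critical set of $u\ne0$ is null, $\mu$ is locally absolutely continuous, with $-\mu'(\lambda)=\int_{\{\pm u=\lambda\}}|\nabla u|_2^{-1}d\sigma$ a.e. On the half-line $\{v>0\}$ we can write $v'=(1-w)v$, where $w=-\lambda\mu'(\lambda)/(s\mu(\lambda))>0$ and $\lambda=e^\tau$. By \eqref{wulff} and the H\"older inequality on the level sets,
\[
\kappa^p\mu^{p-p/d}\le(-\mu')^{p-1}\int_{\{\pm u=\lambda\}}\frac{|\nabla u|_p^p}{|\nabla u|_2}\,d\sigma .
\]
As $1-p/d=p/s$, this says that
\begin{equation}\label{PS}
g\ge v^pw^{1-p}\qquad\text{a.e.\ in $\{v>0\}$}.
\end{equation}
Outside $\{v>0\}$, $g$ vanishes a.e.

Next, we construct calibrations. For $\xi\ge0$, let
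\[
h(\xi)=\inf_{w>0}(w^{1-p}+\xi w)-\xi=
\begin{cases}p\big(\frac{\xi}{p-1}\big)^{1/p'}-\xi&\text{if $p>1$},\\1-\xi&\text{if $p=1$}.\end{cases}
\]
The function $h$ is concave. It is nonnegative exactly on $[0,\xi_1]$, where $\xi_1=p^p(p-1)^{1-p}\ge1$ (with $0^0=1$). Its maximum is $1$, attained only at $\xi=p-1$. For $t>0$, let $[\xi^\downarrow(t),\xi^\uparrow(t)]$ be the interval on which $h\ge\min\{1,t^\theta\}$. Define
\[
\Gd(t)=\int_0^t\xi^\downarrow(z)z^{p-1}dz,\quad G^0(t)=\frac{p-1}pt^p,\quad\Gu(t)=\int_0^t\xi^\uparrow(z)z^{p-1}dz .
\]
Then $\Gd\le G^0\le\Gu$, and the Fubini theorem gives
\begin{equation}\label{G}
G(t):=\Gu(t)-\Gd(t)=\frac1p\int_0^{\xi_1}\min\{t^p,h(\xi)^{p/\theta}\}\,d\xi\le\xi_1t^p .
\end{equation}
For $t\ge1$, $G(t)$ equals the constant
\[
c=\frac1p\int_0^{\xi_1}h(\xi)^{p/\theta}\,d\xi,
\]
which tends to $0$ as $\theta\to0$.

By \eqref{PS}, for every $\xi\in[0,\xi_1]$,
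\[
g\ge v^p\big(h(\xi)+\xi(1-w)\big)=v^ph(\xi)+\xi v^{p-1}v'.
\]
The right-hand side is at most $(1+\xi_1)v^p$. Therefore the truncated density $\tilde g=\min\{g,(1+\xi_1)v^p\}$ satisfies the same inequality. Choosing $\xi=\xi^\downarrow(v)$, $\xi^\uparrow(v)$ and $p-1$, we get, a.e.,
\begin{equation}\label{cal}
\tilde g-\phi(v)\ge(\Gd\circ v)',\qquad\tilde g-\phi(v)\ge(\Gu\circ v)',\qquad\tilde g-v^p\ge(G^0\circ v)'.
\end{equation}

We call $\tau$ a \emph{positive point} of $u$ if $v_+(\tau)\ge1$ and $v_-(\tau)\le\frac12$, and a \emph{negative point} if $v_-(\tau)\ge1$ and $v_+(\tau)\le\frac12$.

\begin{lemma}\label{lem:alt}
Let $\theta$ be small, $u\in\Pol$ and $k\ge0$. If $\tau_1<\dots<\tau_k$ are alternately positive and negative points of $u$, starting with either sign, then
\[
\sum_\pm\int_\R\big(\tilde g_\pm-\phi(v_\pm)\big)\,d\tau+\eta\int_\R\phi(\vmin)\,d\tau\ge kc .
\]
\end{lemma}
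\begin{proof}
By \eqref{mono}, $\tau_{i+1}-\tau_i\ge\log2$. Hence the numbers
\[
P_i=\frac\eta2\int_{\tau_{i-1}-\log2}^{\tau_i}\phi(\vmin)\,d\tau,\qquad1<i<k,
\]
have sum at most $\eta\int_\R\phi(\vmin)$. Fix such an $i$. Let $v$ be that one of $v_\pm$ which is at least $1$ at $\tau_{i-1}$ and $\tau_{i+1}$, and let $\tilde g$ be its density. We claim that
\begin{equation}\label{step}
\int_{\tau_{i-1}}^{\tau_{i+1}}\big(\tilde g-\phi(v)\big)\,d\tau+P_i\ge\Gu(v(\tau_{i+1}))-\Gd(v(\tau_{i-1})).
\end{equation}
This implies the lemma. Indeed, for each sign, use \eqref{cal} with $\Gu$ before the first point of that sign, \eqref{step} between its consecutive points, and \eqref{cal} with $\Gd$ after the last one. In the sum, each $\tau_j$ contributes $G(v(\tau_j))=c$. A sign with no points contributes a nonnegative amount, by \eqref{cal}.

To prove \eqref{step}, let $\tau_{i-1}\le\alpha_1\le\alpha_2\le\tau_i$. Apply \eqref{cal} with $\Gd$ on $[\tau_{i-1},\alpha_1]$, with $G^0$ on $[\alpha_1,\alpha_2]$, and with $\Gu$ on $[\alpha_2,\tau_{i+1}]$. We see that it suffices to find $\alpha_1,\alpha_2$ such that
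\begin{equation}\label{switch}
(G^0-\Gd)(v(\alpha_1))+(\Gu-G^0)(v(\alpha_2))\le P_i+\int_{\alpha_1}^{\alpha_2}\big(v^p-\phi(v)\big)\,d\tau .
\end{equation}
Let $z$ be the minimum of $v$ on $[\tau_{i-1},\tau_i]$; then $0<z\le\frac12$. Taking $\alpha_1=\alpha_2$ at a minimum point, we are done whenever $G(z)\le P_i$. Integration over $[\tau-\log2,\tau]$ and \eqref{mono} show that
\begin{equation}\label{Pi}
P_i\ge\eta_1\phi(\vmin(\tau))\quad\text{for every $\tau\in[\tau_{i-1},\tau_i]$},\qquad\eta_1=2^{-s-1}\eta\log2 .
\end{equation}
Fix $\varepsilon\in(0,\frac12)$, depending only on $d$ and $p$, such that $|\{h\ge1-\varepsilon\}|\le\eta_1/4$. Put
\[
\delta=\frac{\varepsilon}{32p\xi_1},\qquad L=\log\frac1z,\qquad\Delta=[\tau_i-L/2,\tau_i].
\]

\emph{Case 1: $z^\theta\ge1-\varepsilon$.} By \eqref{G} and dominated convergence,
\[
z^{-p}G(z)\le\int_0^{\xi_1}\min\Big\{1,\Big(\frac{h(\xi)}{1-\varepsilon}\Big)^{p/\theta}\Big\}\,d\xi\le\frac{\eta_1}2
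\]
for small $\theta$. Since $\vmin(\tau_i)=v(\tau_i)\ge z$, \eqref{Pi} gives $G(z)\le\eta_1z^q\le P_i$.

In the two remaining cases $z^\theta<1-\varepsilon$, and so $L>\varepsilon/\theta$.

\emph{Case 2: $v(\tau)\ge z^{1-\delta}$ for some $\tau\in\Delta\cap[\tau_{i-1},\tau_i]$.} The other one of $v_\pm$ is at least $1$ at $\tau_i$. By \eqref{mono}, it is at least $e^{-L/2}\ge z^{1-\delta}$ at $\tau$. Thus, for small $\theta$,
\[
P_i\ge\eta_1z^{q(1-\delta)}=\eta_1z^pe^{(q\delta-\theta)L}\ge\xi_1z^p\ge G(z).
\]

\emph{Case 3: $v<z^{1-\delta}$ on $\Delta\cap[\tau_{i-1},\tau_i]$.} Since $v(\tau_{i-1})\ge1$, we have $\Delta\subseteq[\tau_{i-1},\tau_i]$. On $\Delta$ we have $v^\theta\le(1-\varepsilon)^{1/2}$, and hence $v^p-\phi(v)\ge\frac\varepsilon2v^p$. Let $\tau_*$ be the midpoint of $\Delta$, and let $\Phi(t)=\int_{\tau_*-t}^{\tau_*+t}v^p\,d\tau$. For $\alpha_1=\tau_*-t$ and $\alpha_2=\tau_*+t$, the left-hand side of \eqref{switch} is at most $\xi_1\Phi'(t)$. So if \eqref{switch} failed for every $t\in[L/8,L/4]$, we would have $\xi_1\Phi'>\frac\varepsilon2\Phi$ there, and
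\[
\Phi(L/4)\ge e^{2p\delta L}\Phi(L/8).
\]
However, $z\le v\le e^{\delta L}z$ on $\Delta$, and so $\Phi(L/4)\le2e^{p\delta L}\Phi(L/8)$. As $L>\varepsilon/\theta$, this is a contradiction for small $\theta$.
\end{proof}

Lemma~\ref{lem:alt} says nothing about the levels at which $v_+$ and $v_-$ are both large. We control them by a second family of constraints. For $j\in\Z$, let $\mathcal Q_j$ be a tiling of $\rd$ by cubes of volume $2\cdot6^se^{-js}$. Let $T_j$ be the odd continuous function that equals $0$ on $[0,e^j]$, equals $1$ on $[e^{j+1},\infty)$, and is affine in between. Put
\[
\ell_Q(u)=\frac2{|Q|}\int_QT_j(u)\,dx,\qquad Q\in\mathcal Q_j.
\]
Note that
\begin{equation}\label{contact}
|\ell_Q(u)|\ge1\quad\Longrightarrow\quad e^{js}\,|Q\cap\{|u|>e^j\}|\ge6^s .
\end{equation}
We say that $u\in\Pol$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $|\ell_Q(u)|\le1$ for all $Q\in\mathcal Q_j$ and $j\in\Z$;
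\item[(A2)] $\vmin\ge\frac12$ on the set $B=\{\tau:\vmax(\tau)>1\}$.
\end{itemize}
We write $l(u)$ for the number of cubes with $|\ell_Q(u)|=1$.

\begin{lemma}\label{lem:cubes}
If $u$ is admissible, then
\[
l(u)+\int_B\rho^s\,d\tau\le CR,\quad\text{where}\quad R=\sum_\pm\int_\R(g_\pm-\tilde g_\pm)\,d\tau+\eta\int_\R\phi(\vmin)\,d\tau .
\]
\end{lemma}
\begin{proof}
By (A2), $|B|\le CR$. Let $Q\in\mathcal Q_j$. By (A1), $T_j(u)$ differs from its mean over $Q$ by at least $\frac12$ wherever $|u|>e^{j+1}$. The Poincar\'e inequality gives
\[
|Q\cap\{|u|>e^{j+1}\}|\le C|Q|^{p/d}e^{-jp}\int_{Q\cap\{e^j<|u|<e^{j+1}\}}|\nabla u|_p^p\,dx .
\]
Summing over $Q$ and using $sp/d+p=s$, we obtain
\[
\rho(j+1)^s\le C\int_j^{j+1}(g_++g_-)\,d\tau .
\]
Let $\Sigma$ be the sum of $\rho(j)^s$ over those $j\in\Z$ for which $\rho(j)\ge6$. For such $j$, \eqref{mono} gives $\vmax\ge\rho/2\ge3/e>1$ on $[j-1,j]$, so that $[j-1,j]\subseteq B$. Since $\tilde g_\pm\le(1+\xi_1)\rho^p$, it follows that
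\[
\Sigma\le CR+C\int_B\rho^p\,d\tau .
\]
By \eqref{mono} again, $\rho\le e\rho(j)$ on $[j,j+1]$. Hence, by the Young inequality,
\[
\int_B\rho^s\le e^s\Sigma+(6e)^s|B|\le CR+C\int_B\rho^p\le CR+\frac12\int_B\rho^s .
\]
The integral is finite, so $\int_B\rho^s\le CR$, and then also $\Sigma\le CR$. Finally, $6^sl(u)\le\Sigma$ by \eqref{contact}.
\end{proof}

\begin{lemma}\label{lem:energy}
If $\theta$ is small, then every $n$-dimensional subspace $E$ of $\Pol$ contains a function $u$ with $J(u)\ge nc$.
\end{lemma}
\begin{proof}
First, let $u$ be any admissible function with $k\ge0$ alternating points as in Lemma~\ref{lem:alt}. By the concavity of $t^{q/s}$,
\[
\rho^q\le\vmax^q+\tfrac qs\vmax^{q-s}\vmin^s\le\vmax^q+(1-2\eta)\vmin^q .
\]
We have $t^q=\phi(t)$ for $t\le1$, and $t^q-\phi(t)\le\theta t^q\log t\le C\theta t^s$ for $t>1$. Therefore
\[
\rho^q\le\phi(v_+)+\phi(v_-)-2\eta\phi(\vmin)+C\theta\rho^s\chi_B .
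\]
Insert this in \eqref{J}. Lemmas~\ref{lem:alt} and~\ref{lem:cubes} give $J(u)\ge kc+R-C\theta R$ and $l(u)c\le CcR$. Since $c\to0$ as $\theta\to0$, for small $\theta$ we conclude that
\begin{equation}\label{key}
J(u)\ge(k+l(u))\,c .
\end{equation}

In particular, $J\ge0$ on admissible functions. As $q>p$ and $\dim E<\infty$, all admissible functions in $E$ lie in some open ball $\mathcal B\subseteq E$ centered at $0$. Define
\[
a(u,\tau)=\sgn(v_+-v_-)\min\big\{\vmax,\ 2(\vmax-\vmin),\ 2(1-\vmin)_+\big\},
\]
with the right-hand side evaluated at $\tau$. This function is odd in $u$. It is continuous on $E\times\R$, because the sets $\{|u|=e^\tau\}$ are null. Condition (A2) says precisely that $|a(u,\tau)|\le1$ for all $\tau$. If $a(u,\tau)=1$ or $-1$, then $\tau$ is a positive or a negative point, respectively.

The functions in $\overline{\mathcal B}$ are dominated by a fixed multiple of $e^{-|x|_2}$. Hence there is $T$ such that $|a(u,\tau)|\le\rho(\tau)<1$ for $|\tau|\ge T$ and $u\in\overline{\mathcal B}$. By \eqref{contact}, $|\ell_Q|<1$ on $\overline{\mathcal B}$ for all cubes except finitely many, say $Q^1,\dots,Q^N$. Put $\mathcal T=[-T,T]\cup\{T+1,\dots,T+N\}$, and redefine $a(u,T+i)=\ell_{Q^i}(u)$. The set
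\[
\mathcal U=\Big\{u\in\mathcal B:\max_{t\in\mathcal T}|a(u,t)|<1\Big\}
\]
is a bounded open symmetric neighborhood of $0$ in $E$. Every $u\in\overline{\mathcal U}$ is admissible, and so lies in $\mathcal B$. Thus the maximum equals $1$ on $\partial\mathcal U$. Let $u$ and $t_1,\dots,t_n$ be given by Lemma~\ref{lem:top}. If $k$ of the $t_i$ lie in $[-T,T]$, they are alternately positive and negative points of $u$, and $l(u)\ge n-k$. Now apply \eqref{key}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:exact}
Let $m=1$ and $1\le p<d$. There is $q_0\in(p,p^*)$, depending only on $d$ and $p$, such that for every nonempty bounded open set $\Omega\subseteq\rd$ and every $q\in[p,q_0]$,
\[
b_n\big(V_0^{1,p}(\Omega)\to L^{p^*,q}(\Omega)\big)=\|I_q\|\,n^{\frac1q-\frac1p}\qquad\text{for every $n\in\N$}.
\]
\end{theorem}
\begin{proof}
The case $q=p$ is \cite[Theorem~3.4]{LM}. Let $\theta=q-p>0$ be as small as Lemma~\ref{lem:energy} requires. In view of \eqref{twosided}, only the upper bound is needed. The first expression in \eqref{J} defines $J$ on $\D$, and
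\[
\max_{t>0}J(tu)=K\Big(\frac{\|\nabla u\|_p}{\|u\|_{s,q}}\Big)^r\qquad\text{for $u\ne0$},
\]
where $K>0$ depends only on $d$, $p$ and $q$. By Lemma~\ref{lem:energy}, every $n$-dimensional subspace of $\Pol$ contains a $u$ for which this maximum is at least $nc$. By Proposition~\ref{prop:sub} and the density of $\Pol$,
\[
b_n(I_q)\le(K/c)^{1/r}n^{-1/r}.
\]
It remains to show that $(K/c)^{1/r}\le\|I_q\|$. For this it suffices to find nonzero functions $U\in\D$ with $\max_tJ(tU)$ equal, or arbitrarily close, to $c$.

If $p=1$, mollify the characteristic function of the unit cube. Then $\max_tJ(tU)$ tends to $\max_t(t-t^q/q)=\theta/q=c$.

If $p>1$, we use the Bliss function \cite{Bl}, written in our variables. Let $\xi(\tau)$ solve $\xi'=-\theta h(\xi)$, decreasing from $\xi_1$ to $0$ on a maximal interval $(-\infty,\tau_0)$. Put $v=h(\xi)^{1/\theta}$. Then $v'=(1-w)v$ with $w=1+h'(\xi)=(\xi/(p-1))^{-1/p}$, which is the minimizer in the definition of $h(\xi)$. The function $(e^{-\tau}v)^s$ decreases from $\infty$ to $0$. Let $U>0$ be the function for which $\{U>e^\tau\}$ is the dilate of $W$ of measure $(e^{-\tau}v(\tau))^s$. For this function, equality holds in \eqref{PS}, and so $g=\xi v^{p-1}v'+v^q$. Substituting $\xi$ for $\tau$, after an integration by parts in the second integral, we get
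\[
\int v^q\,d\tau=\frac1\theta\int_0^{\xi_1}h^{p/\theta}\,d\xi=\frac{pc}\theta,\qquad\int\xi v^{p-1}v'\,d\tau=\frac1p\int_0^{\xi_1}h^{p/\theta}\,d\xi=c .
\]
Hence $U\in\D$ and $J(tU)=\frac c\theta(qt^p-pt^q)$. The maximum of this expression is $c$.
\end{proof}

\begin{remark}
The proof also recovers the value of the norm, which goes back to \cite{Bl}. Thus the Bernstein numbers in Theorem~\ref{thm:exact} are explicit: for $p<q\le q_0$ and $\theta=q-p$,
\[
b_n(I_q)=\frac{s^{1-\frac1r}p^{\frac1q}}{\kappa\,q^{\frac1p}}\Big(\frac{\theta}{cn}\Big)^{\frac1r},\qquad c=\xi_1^{q/\theta}\,\mathrm B\Big(\frac{(p-1)q}\theta+1,\frac q\theta\Big).
\]
By Theorem~\ref{thm:Leb}(ii), the interval $[p,q_0]$ cannot in general be replaced by $[p,p^*]$. The exact value of $\beta_{p^*}$ in a fixed dimension is not determined here. In particular, we do not know whether $\beta_{p^*}=\|I_{p^*}\|$ for $m=1$, $p=2$ and $d=3$.
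\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} B.~Ammann and E.~Humbert, The second Yamabe invariant, \emph{J. Funct. Anal.} 235 (2006), 377--412.

\bibitem{Bl} G.~A. Bliss, An integral inequality, \emph{J. London Math. Soc.} 5 (1930), 40--46.

\bibitem{BG} J.~Bourgain and M.~Gromov, Estimates of Bernstein widths of Sobolev spaces, in \emph{Geometric Aspects of Functional Analysis (1987--88)}, Lecture Notes in Math. 1376, Springer, 1989, 176--185.

\bibitem{BT} A.~P. Buslaev and V.~M. Tikhomirov, Spectra of nonlinear differential equations and widths of Sobolev classes, \emph{Math. USSR-Sb.} 71 (1992), 427--446.

\bibitem{CLY} C.~Y. Chuah, J.~Lang and L.~Yao, A Bourgain--Gromov problem on non-compact Sobolev--Lorentz embeddings, arXiv:2502.05308.

\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret and C.~Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182 (2004), 307--332.

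\bibitem{EL} D.~E. Edmunds and J.~Lang, Notes on non-compact maps and the importance of Bernstein numbers, arXiv:2503.19600.

\bibitem{Fan} K.~Fan, A generalization of Tucker's combinatorial lemma with topological applications, \emph{Ann. of Math.} 56 (1952), 431--437.

\bibitem{Fr} R.~L. Frank, Cwikel's theorem and the CLR inequality, \emph{J. Spectr. Theory} 4 (2014), 1--21.

\bibitem{FGL} R.~L. Frank, D.~Gontier and M.~Lewin, Optimizers for the finite-rank Lieb--Thirring inequality, arXiv:2109.05984.

\bibitem{GGM} V.~Glaser, H.~Grosse and A.~Martin, Bounds on the number of eigenvalues of the Schr\"odinger operator, \emph{Comm. Math. Phys.} 59 (1978), 197--212.

\bibitem{GLM} P.~Gurka, J.~Lang and Z.~Mihula, Quantitative analysis of optimal Sobolev--Lorentz embeddings with $\alpha$-homogeneous weights, arXiv:2307.03127.

\bibitem{LM} J.~Lang and Z.~Mihula, Different degrees of non-compactness for optimal Sobolev embeddings, \emph{J. Funct. Anal.} 284 (2023), 109880; arXiv:2211.07282.

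\bibitem{LM2} J.~Lang and Z.~Mihula, Non-strict singularity of optimal Sobolev embeddings, arXiv:2505.19981.

\bibitem{LMu} J.~Lang and V.~Musil, Strict $s$-numbers of non-compact Sobolev embeddings into continuous functions, arXiv:1709.01404.

\bibitem{Le} M.~Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res. Lett.} 10 (2003), 659--669.

\bibitem{Pl} A.~Plichko, Superstrictly singular and superstrictly cosingular operators, in \emph{Functional Analysis and its Applications}, North-Holland Math. Stud. 197, Elsevier, 2004, 239--255.

\bibitem{Ru} M.~Rumin, Spectral density and Sobolev inequalities for pure and mixed states, \emph{Geom. Funct. Anal.} 20 (2010), 817--844.

\bibitem{SZ} G.~Schechtman and J.~Zinn, On the volume of the intersection of two $L_p^n$ balls, \emph{Proc. Amer. Math. Soc.} 110 (1990), 217--224.

\bibitem{W} \emph{A Weyl law for conformal eigenvalues and Cwikel--Lieb--Rozenblum inequalities on manifolds}, preprint, arXiv:2612.12858.

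\end{thebibliography}

\end{document}
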